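\documentclass{amsart}
\usepackage{amssymb,paralist}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ideal}[1]{{\langle#1\rangle}}
\newcommand{\fps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Maximal multihomogeneity over valued fields]{Maximal multihomogeneity of\\singularities over valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
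Let $k$ be a valued field of any characteristic whose completion is separable over $k$. We show that every formal action of a linearly reductive group scheme on a convergent singularity over $k$ can be made convergent. Over every other valued field this fails, already for hypersurfaces and one-dimensional tori. For algebraic power series the analogous approximation holds over all fields. It follows that the embedded automorphism group has a maximal split torus, which is unique up to conjugacy and whose dimension can be read off a finite jet.

This extends a theorem of Schulze \cite[Thm.1]{Sch06} and one of Hauser and M\"uller \cite[Thm.2']{HM89}, both of which concern complex algebraic singularities.
\end{abstract}

\subjclass[2020]{32S05, 14B12, 14L15, 13J07}
\keywords{multihomogeneity, valued field, Artin approximation, linearly reductive group scheme, logarithmic vector field}

\maketitle

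Let $k$ be a field with an absolute value, which may be archimedean, non-archimedean or trivial. Let $\PP$ be the ring $k\{x\}$ of convergent or the ring $k\langle x\rangle$ of algebraic power series in $x=x_1,\dots,x_n$. We write $\mm$ for the ideal generated by $x$ in any power series ring. For the trivial absolute value, $k\{x\}=k\fps{x}$. The field $k$ is called \emph{quasi-complete} if its completion is separable over $k$. This is so for complete fields and in characteristic $0$. \emph{Coordinates} are $n$-tuples which generate $\mm$, and we compose them as maps. For a vector $g$ of series, $\ideal{g}$ is the ideal generated by its components.

Let $G$ be an affine group scheme of finite type over $k$ acting linearly on $k^n$, and denote by $t\in G(k[G])$ its universal point. A series $g$ with values in a finite-dimensional $G$-module is \emph{equivariant} if $g(tx)=tg(x)$. We call an ideal of $\PP$ \emph{$G$-homogeneous in the coordinates $y$} if it has the form $\ideal{g\circ y}$ for an equivariant $g$ with components in $\PP$. If $G$ is diagonalizable with character group $\Gamma$ and acts diagonally, this says that the ideal is generated by series which are homogeneous for given weights of the $y_i$ in $\Gamma$. The group $\Gamma$ may have torsion, even $p$-torsion in characteristic $p$.

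The study of maximal multihomogeneity goes back to K.~Saito \cite{Sai71}. For a formal complex hypersurface, Granger and Schulze \cite[Thm.5.4]{GS06} constructed coordinates which exhibit a maximal torus of symmetries, along with adapted generators of the logarithmic vector fields. Schulze \cite[Thm.1]{Sch06} showed that such coordinates can be chosen convergent if the equation is algebraic, and left open whether they can be chosen algebraic \cite[Rem.1]{Sch06}. His proof, like its extension to reductive groups in \cite{GS09}, rests on a theorem of Hauser and M\"uller \cite[Thm.2']{HM89}: for $G$ complex reductive, an algebraic ideal which is formally equivalent to a $G$-stable one is also analytically equivalent to such an ideal. Algebraicity enters through nested approximation, which is false for convergent series.

Our main result needs neither an algebraic equation nor the complex numbers. Part \ref{conv} is the substantial one, and Theorem \ref{sharp} shows that its hypothesis on $k$ is exactly the right one. Part \ref{alg} is obtained by the method of Hauser and M\"uller. The consequences for maximal tori and logarithmic vector fields are Theorem \ref{unique} and Corollary \ref{log}.

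\begin{thm}[approximation of formal homogeneity]\label{main}
Let $G$ be linearly reductive, not necessarily smooth, connected or split. Let
\begin{asparaenum}[a.]
\item\label{conv} $\PP=k\{x\}$ with $k$ quasi-complete, or
\item\label{alg} $\PP=k\langle x\rangle$ with $k$ arbitrary.
\end{asparaenum}
Let $I_1,\dots,I_l\subseteq\mm$ be ideals of $\PP$ whose completions are $G$-homogeneous in formal coordinates $\hat y$. Then for every $c$ there are coordinates $y\in\PP^n$ with $y\equiv\hat y\bmod\mm^c$ in which $I_1,\dots,I_l$ are $G$-homogeneous.
\end{thm}

We first approximate the formal action by a convergent family of automorphisms parametrized by $G$, and then correct this family to an action by repeated averaging. The pattern of the iteration is that of Grove, Karcher and Ruh \cite{GKR74} and of Zung \cite{Zun06}. The difficulty is to average without leaving the automorphism group. In positive characteristic this group is not smooth and has no exponential map, and we use a Birkhoff factorization instead. A related factorization of Hasse--Schmidt derivations appears in \cite{NT19}.

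We use the following approximation theorems for $\PP$ as in Theorem \ref{main}. A \emph{system} is a finite set of equations $F(x,Y)=0$ which are series of the type of $\PP$ in $x$ and in those unknowns that must vanish at the origin, and polynomials in the other unknowns.
\begin{asparaitem}
\item[(A)] Every formal solution is congruent modulo $\mm^c$ to a solution in $\PP$. For $\PP=k\langle x\rangle$ one can also preserve the condition that certain unknowns depend only on $x_1,\dots,x_i$. See \cite{Art68,And75,Sche82,Pop86}, or \cite[Thms.1.1, 1.2]{GP25} for the statements.
\item[(S)] For every $c$ there is a $\beta$ such that every solution modulo $\mm^\beta$ is congruent modulo $\mm^c$ to a formal solution \cite{PP75}.
\item[(P)] If $\PP=k\{x\}$ and $\hat Y$ is a formal solution, then there is a solution $Y_u$ in $k[u]\fps{x}$ such that $Y_u\equiv\hat Y\bmod\mm^c$, $Y_1=\hat Y$, and $Y_0$ is convergent.
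\end{asparaitem}
Statement (P) is a form of P\l oski's theorem \cite{Plo74}, and we recall how it is obtained in any characteristic. Assume $\hat Y(0)=0$ and write $F=\hat Q\hat W$ over $k\fps{x,Y}$ with $\hat W=Y-\hat Y(x)$. The ring $k\{x,Y\}$ is excellent by (A) and \cite{Rot90}, so its completion is a filtered colimit of smooth algebras \cite{Pop86}. By the implicit function theorem, $F=QW$ then has a solution over some $k\{x,Y,z\}$ which specializes to $(\hat Q,\hat W)$ under a substitution $z=\hat z(x,Y)$ of order at least $2$. Solving $W=0$ gives a convergent solution $Y(x,z)$ of $F=0$, and $\hat Y=Y(x,\zeta)$ for $\zeta=\hat z(x,\hat Y)$. Now put $z=\zeta_0+u(\zeta-\zeta_0)$, where $\zeta_0$ is the $c$-jet of $\zeta$.

For a $k$-algebra $B$, let $\Diff(B)$ be the group of $\phi\in B\fps{x}^n$ with $\phi(0)=0$ and invertible linear part. Its jets modulo $\mm^m$ form an algebraic group $\Diff_m$, in which those with linear part $x$ form a unipotent group $U_m$. Any sequence of closed subgroup schemes $H_m\subseteq\Diff_m$ defines a \emph{closed subgroup} $H$, where $H(B)$ consists of the $\phi$ whose jets lie in $H_m(B)$ for all $m$.

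In Lemmas \ref{av}--\ref{straight}, $k$ is any valued field and $G$ is \emph{split}. By this we mean a split connected reductive group in characteristic $0$ and a split torus in positive characteristic. We choose linear coordinates such that $G$ and its action are defined over $\ZZ$. Let $R\colon k[G]\to k$ be the Reynolds operator, which is invariant under left and right translations and satisfies $R(1)=1$. Linear operators on $k[G]$ act on series coefficientwise.

In positive characteristic, fix a total order on the group $\Gamma$ of characters, and let $P$ be the projection of $k[G]=k[\Gamma]$ onto the span of the positive characters. In characteristic $0$, let $X_i$ be a $\ZZ$-basis of the left invariant vector fields. Let $X^i$ be the dual basis for a rational invariant form which is positive definite on rational cocharacters. The Casimir operator $\sum X^iX_i$ acts on the isotypic component $F_\lambda$ of $F\in k[G]$ by a rational number $c_\lambda$, which is positive for $\lambda\ne0$. Therefore
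\begin{equation}\label{ell}
\ell_i(F):=-\sum_{\lambda\ne0}c_\lambda^{-1}(X^iF)_\lambda(1)
\quad\text{satisfies}\quad
R(F)=F(1)+\sum_i\ell_i(X_iF).
\end{equation}

Consider $\gamma=x+v\in\Diff(B\otimes k[G])$ with $v$ of order at least $2$. In positive characteristic, iteration gives a unique $w$ of order at least $2$ with $w=-P(v(x+w))$, and we set
\begin{equation}\label{avp}
\Av(\gamma)=x+R(v(x+w)).
\end{equation}
In characteristic $0$ we set
\begin{equation}\label{av0}
\Av(\gamma)=\exp(\xi)\circ\gamma|_{t=1},\qquad\xi=\sum_i\ell_i\bigl((X_iv)\circ\gamma^{-1}\bigr),
\end{equation}
where $\exp(\xi)$ is the time-one map of the vector field $\xi$. In both cases $\Av(\gamma)$ lies in $\Diff(B)$ and equals $x+Rv$ up to terms of order greater than that of $v$.

\begin{lem}\label{av}
If $H$ is a closed subgroup and $\gamma\in H(B\otimes k[G])$, then $\Av(\gamma)\in H(B)$.
\end{lem}

\begin{proof}
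We work with jets modulo $\mm^m$. In positive characteristic, put
\[
a=x+w,\qquad b=\gamma\circ a=x+(1-P)(v(x+w)).
\]
The coefficients of $a$ lie in $B[\Gamma_{\ge0}]$ and those of $b$ in $B[\Gamma_{\le0}]$. On each of these two algebras $R$ is a ring homomorphism to $B$, and $R(a)=x$, $R(b)=\Av(\gamma)$. By Chevalley's theorem, $H_m\cap U_m$ is the scheme-theoretic stabilizer of a line in a representation of $U_m$. A unipotent group scheme has no non-trivial characters, so it is the stabilizer of a vector $\eta$. Since $\gamma$ fixes $\eta$, we have $a^{-1}\eta=b^{-1}\eta$. This vector has coefficients in $B[\Gamma_{\ge0}]\cap B[\Gamma_{\le0}]=B$ and is therefore unchanged by $R$. Thus $\eta=R(a)^{-1}\eta=R(b)^{-1}\eta$, which means that $\Av(\gamma)$ fixes $\eta$.

In characteristic $0$, $\gamma+\varepsilon X_iv$ is a point of $H$ over the dual numbers, because $X_i$ is a derivation. Composing with $\gamma^{-1}$ shows that $(X_iv)\circ\gamma^{-1}$ lies in $\Lie(H_m\cap U_m)\otimes B\otimes k[G]$. Hence $\xi\in\Lie(H_m\cap U_m)\otimes B$, and $\exp(\xi)\in H_m(B)$.
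\end{proof}

From now on $\tau$ denotes a second universal point of $G$, independent of $t$.

\begin{lem}\label{conj}
Let $\rho,\rho'\colon G\to H$ be homomorphisms to a closed subgroup which agree modulo $\mm^c$, where $c\ge2$. Then $\rho'\circ h=h\circ\rho$ for some $h\in H(k)$ with $h\equiv x\bmod\mm^c$.
\end{lem}

\begin{proof}
Write $\rho'_t\circ\rho_t^{-1}=x+v_t$. Then $x+v_{\tau t}=\rho'_\tau\circ(x+v_t)\circ\rho_\tau^{-1}$, and modulo $\mm^{c+1}$ the right side is an affine function of $v_t$. Applying $R$ with respect to $t$, we see that $h=\Av(x+v)\in H(k)$ satisfies $h\equiv\rho'_\tau\circ h\circ\rho_\tau^{-1}\bmod\mm^{c+1}$. Replace $\rho$ by $h\circ\rho\circ h^{-1}$, repeat, and pass to the $\mm$-adic limit.
\end{proof}

For the estimates, assume that the absolute value is non-trivial, and let $\KK$ be the completed algebraic closure of the completion of $k$. If it is archimedean, we normalize it so that $\KK=\CC$ with the usual absolute value, and let $K$ be a maximal compact subgroup of $G(\CC)$. Otherwise $K$ is the group of points of $G$ in the valuation ring of $\KK$. We give $\KK[G]$ the norm $\|F\|=\sup_K|F|$. Fix a faithful self-dual representation which has $k^n$ and the trivial representation as direct summands. A function has \emph{degree at most $m$} if it is a linear combination of products of $m$ matrix coefficients of this representation. The $p$-adic case of the next lemma uses Steinberg modules in the manner of Haboush \cite{Hab75}.

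\begin{lem}\label{growth}
There are constants $C,N$ such that, on functions of degree at most $m\ge1$, the operators $R$ and $P$, respectively $R$, $X_i$ and $\ell_i$, have norm at most $Cm^N$. None of them raises the degree.
\end{lem}

\begin{proof}
The functions of degree at most $m$ form a space stable under translations, which gives the last assertion. In the non-archimedean case, $\|F\|$ is the largest absolute value of a coefficient of $F$ in a basis of $\ZZ[G]$, since $G$ is smooth over $\ZZ$. This settles positive characteristic. It also bounds $X_i$ in the non-archimedean case, and $R$ if the residue characteristic is $0$. Over $\CC$, $R$ is the Haar integral over $K$, and $\|X_iF\|\le Cm\|F\|$ by Bernstein's inequality along one-parameter subgroups of $K$.

Next we bound $R$ if $k$ has characteristic $0$ and residue characteristic $p$. Let $T=B^+\cap B^-$ be a split maximal torus, and let $F\in\ZZ[G]$ have degree at most $m$. Passing to the component of weight $0$ for right translations, we may assume that $F\in\ZZ[G/T]$. Let $\varrho$ be the half sum of the positive roots, and let $\nabla(j\varrho)$ be the induced module over $\ZZ$ for the simply connected cover of the derived group. On $G/B^+\times G/B^-$ there is a line bundle $\mathcal L$ with $H^0(\mathcal L^j)=\nabla(j\varrho)\otimes\nabla(j\varrho)$, and it has an invariant section $\theta$ whose non-vanishing locus is the open orbit $G/T$.

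The graded algebra $\bigoplus_m\QQ[G/T]_{\le m}$ is finitely generated, so $F$ has poles of order at most $C_1m$ along $\theta=0$, with $C_1$ independent of $F$ and $m$. As $\theta$ does not vanish on any whole fibre over $\ZZ$, it follows that $F\theta^j\in H^0(\mathcal L^j)$ for $j\ge C_1m$. Take the least such $j$ of the form $p^r-1$. Then $\mathrm{St}=\nabla(j\varrho)\otimes\ZZ_{(p)}$ is simple and self-dual modulo $p$ \cite[II.3.18]{Jan03}, of rank $p^{rN_+}$, where $N_+$ is the number of positive roots. Hence $\theta^j$ defines an isomorphism $\mathrm{St}^*\to\mathrm{St}$. This identifies $\mathrm{St}\otimes\mathrm{St}$ with $\End(\mathrm{St})$ and $\theta^j$ with the identity. By Schur's lemma the invariant linear form $a\mapsto R(a/\theta^j)$ is the trace divided by the rank. So $p^{rN_+}R(F)\in\ZZ_{(p)}$, and $p^r=O(m)$.

It remains to bound $\ell_i$. In \eqref{ell} only weights $\lambda$ of size $O(m)$ occur, and their number is polynomial in $m$. The $c_\lambda$ are positive rationals of size $O(m^2)$ with bounded denominator, so $|c_\lambda^{-1}|$ is polynomially bounded for every absolute value. Finally $F_\lambda(1)=d_\lambda R(F\bar\chi_\lambda)$, where $d_\lambda$ is the dimension of the irreducible representation and $\bar\chi_\lambda$ is the character of its dual. Here $\bar\chi_\lambda$ has degree at most $m$ and norm at most $d_\lambda$, and $d_\lambda$ grows polynomially.
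\end{proof}

We call $\phi\in k[G]\fps{x}^n$ \emph{convergent} if it arises from a convergent series over $k$ by substituting finitely many products $F_\mu x_i$, with $F_\mu\in k[G]$, for its variables.

\begin{lem}\label{straight}
Let $H$ be a closed subgroup and $\phi\in H(k[G])$ with $\phi\equiv tx\bmod\mm^c$, where $c\ge2$. Then there are formal coordinates $y\equiv x\bmod\mm^c$ with $y^{-1}\circ t\circ y\in H(k[G])$. They do not depend on the absolute value, and they are convergent if $\phi$ is.
\end{lem}

\begin{proof}
Write $\phi_t=t\circ(x+e_t)$, put $\bar e=R(e)$ and $\psi=x+\bar e$, and define
\[
\gamma=\phi_\tau^{-1}\circ\phi_t^{-1}\circ\phi_{t\tau},\qquad
\phi^+_\tau=\psi\circ\phi_\tau\circ\Av(\gamma)\circ\psi^{-1}=\tau\circ(x+e^+_\tau).
\]
The average is taken with respect to $t$. By Lemma \ref{av}, $\phi^+$ is a point of $\psi H\psi^{-1}$. We have
\begin{align*}
\gamma&=(x+e_\tau)^{-1}\circ\bigl(\tau^{-1}\circ(x+e_t)^{-1}\circ\tau\bigr)\circ(x+e_{t\tau}),\\
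x+e^+_\tau&=(\tau^{-1}\circ\psi\circ\tau)\circ(x+e_\tau)\circ\Av(\gamma)\circ\psi^{-1}.
\end{align*}
The part of $\Av(\gamma)-x$ which is linear in $e$ is thus $-e_\tau-\tau^{-1}\bar e(\tau x)+\bar e$, and that of $e^+$ is
\begin{equation}\label{cancel}
\tau^{-1}\bar e(\tau x)+e_\tau+\bigl(-e_\tau-\tau^{-1}\bar e(\tau x)+\bar e\bigr)-\bar e=0.
\end{equation}
So $e^+$ has greater order than $e$. Iteration gives sequences $\phi^{(j)}$, $e^{(j)}$, $\psi_j$. With $y_j=\psi_{j-1}\circ\dots\circ\psi_0$ we have $y_j^{-1}\circ\phi^{(j)}\circ y_j\in H(k[G])$. The $y_j$ converge $\mm$-adically to some $y$, and the $\phi^{(j)}$ to $tx$. This proves the formal assertion.

Now let $\phi$ be convergent. Give $\KK^n$ a $K$-invariant norm, a hermitian one over $\CC$ and a multiple of the maximum norm otherwise. Fix an integer $D\ge3$. Consider series $v=\sum_{d\ge2}v_d$ with $v_d$ homogeneous of degree $d$ and with coefficients in $k[G\times G]$. Let $|v_d|\in[0,\infty]$ be the infimum of $\sup_{K\times K}\|A\|$ over all $d$-linear maps $A$ on $\KK^n$ such that $A(x,\dots,x)=v_d$ and the coefficients of $A$ are functions of degree at most $D(d-1)$ in each of $t$ and $\tau$. Put
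\[
\|v\|_r=\sum_d|v_d|r^d\quad\text{over $\CC$},\qquad\|v\|_r=\sup_d|v_d|r^d\quad\text{otherwise}.
\]
The degree condition is preserved when such multilinear maps are substituted into each other. For $\|w\|_r\le\delta$, termwise expansion and $d(r+\delta)^{d-1}\delta\le(r+2\delta)^d$ therefore give
\begin{equation}\label{comp}
\|v(x+w)\|_r\le\|v\|_{r+\delta},\qquad
\|v(x+w)-v\|_r\le\delta^{-1}\|v\|_{r+2\delta}\|w\|_r.
\end{equation}

Call an operation $\Phi$ on tuples $v$ of such series \emph{tame with linear part} $\Phi_1$ if $\Phi_1$ is linear and there are $C,N$ such that, for $0<\delta<r\le1$,
\[
\|\Phi_1v\|_{r-\delta}\le C\delta^{-N}\|v\|_r,\qquad
\|\Phi v-\Phi_1v\|_{r-\delta}\le C\delta^{-N}\|v\|_r^2,
\]
the second inequality being required only for $\|v\|_r\le\delta^N/C$. Halving $\delta$ shows that a composite of tame operations is tame, and that its linear part is the composite of the linear parts. The following operations are tame.
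\begin{asparaenum}[(i)]
\item For $v$ independent of $\tau$, the maps $v_t\mapsto v_{t\tau}$ and $v\mapsto\tau^{-1}v(\tau x)$ do not increase norms, because $K$ is a group of isometries and $d+1\le D(d-1)$. The same holds for evaluation at $t=1$. The operators of Lemma \ref{growth} multiply $|v_d|$ by at most $Cd^N$, and are tame since $d^N(1-\delta)^d=O(\delta^{-N})$.
\item The map $(v,w)\mapsto v(x+w)$ is tame with linear part $v$, by \eqref{comp}.
\item Let $Q=1$ or $Q=P$, and let $w$ solve $w=-Q(v(x+w))$. If $\|v\|_r\le\delta/2$, then by \eqref{comp} all iterates of this equation, starting from $0$, satisfy $\|w\|_{r-\delta}\le\|v\|_r$. So does their $\mm$-adic limit, and then $\|w+Qv\|_{r-\delta}\le2\delta^{-1}\|v\|_r^2$. Thus $v\mapsto w$ is tame with linear part $-Qv$. For $Q=1$ this is inversion of $x+v$.
\item In characteristic $0$, $\exp(\xi)-x=\sum_{j\ge1}L^{j-1}\xi/j!$, where $L$ is the derivative along $\xi$. Over $\CC$ we have $\|Lv\|_{r-\delta}\le\delta^{-1}\|v\|_r\|\xi\|_r$, which we apply $j-1$ times with $\delta/(j-1)$ in place of $\delta$. In the non-archimedean case, $\|Lv\|_r\le r^{-1}\|v\|_r\|\xi\|_r$ and $|1/j!|\le C^{j-1}$. Either way the $j$th term has norm at most $(C/\delta)^{j-1}\|\xi\|_r^j$ at radius $r-\delta$. So $\xi\mapsto\exp(\xi)-x$ is tame with linear part $\xi$.
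\end{asparaenum}
By \eqref{ell}, \eqref{avp} and \eqref{av0}, $v\mapsto\Av(x+v)-x$ is tame with linear part $R$. By \eqref{cancel}, $e\mapsto e^+$ is then tame with linear part $0$. Let $C,N$ serve for this map and for $R$.

Since $\phi$ is convergent, $|e_d|$ grows at most exponentially if $D$ was chosen large enough. Multiplying the norm of $\KK^n$ by $\Lambda$ multiplies $|e_d|$ by $\Lambda^{1-d}$ and does not affect $C$ and $N$. We may therefore assume that $\epsilon=\|e\|_1$ is as small as we like. Put $r_j=\frac12+2^{-j-1}$ and $\delta_j=r_j-r_{j+1}=2^{-j-2}$. If $4^NC\epsilon\le2^{-N-1}$, induction gives
\[
\|e^{(j)}\|_{r_j}\le2^{-j(N+1)}\epsilon,\qquad\|Re^{(j)}\|_{1/2}\le2^{-j}4^NC\epsilon.
\]
For $\epsilon$ small the latter bounds have sum at most $\frac14$. As $y_{j+1}=y_j+(Re^{(j)})\circ y_j$, induction and \eqref{comp} show that $\|y_j-x\|_{1/4}\le\frac14$ for all $j$. The same bound holds for $y$, which is thus convergent.
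\end{proof}

To pass to arbitrary linearly reductive groups we need an equivariant form of approximation. Statements of this kind go back to Bierstone and Milman \cite{BM79}.

\begin{lem}\label{equiv}
Let $\PP$ and $G$ be as in Theorem \ref{main}, and let $G'\subseteq G$ be a normal linearly reductive subgroup scheme with $G/G'$ finite. Let $(\hat Y,\hat Z)$ be a formal solution of a system $F(x,Y,Z)=0$, where $\hat Z$ is $G$-equivariant.
\begin{asparaenum}[(i)]
\item If $\PP=k\langle x\rangle$, then {\rm(A)} holds with $Z$ $G$-equivariant.
\item If $\PP=k\{x\}$ and $F$ and $\hat Y$ are $G'$-equivariant, then {\rm(P)} holds with $Z_u$ $G$-equivariant.
\end{asparaenum}
\end{lem}

\begin{proof}
Let $q=(q_i)$ be homogeneous generators of $k[x]^G$ of positive degree. The ring $k[x]^{G'}$ is finite over $k[q]$. So the polynomial covariants of $G$ or of $G'$ with values in a given module form a finite graded $k[q]$-module.

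For (i), write $\hat Z=\sum\hat S_j(q)b_j$ with homogeneous polynomial covariants $b_j$. In new variables $z$, the system
\[
F\Bigl(x,Y(x,z),\sum S_j(z)b_j(x)\Bigr)=\sum(z_i-q_i(x))W_i(x,z)
\]
has a formal solution. Apply the nested form of (A) and substitute $z=q(x)$.

For (ii) we first observe that a convergent series whose homogeneous parts $a_d$ lie in $k[q]$ is a convergent series in $q$. This holds for any homogeneous polynomials $q_i$ of positive degree. Indeed, give $z_i$ the degree of $q_i$, and take a monic homogeneous Gr\"obner basis of $\ideal{z-q(x)}$ for an order which eliminates $x$. The remainder of $a_d$ is a polynomial $A_d(z)$ of weighted degree $d$ with $A_d(q)=a_d$. On finitely many monomials the order is given by a weight vector. So we can choose radii for the variables such that, in the weighted $\ell^1$-norm, the tail of each basis element is no larger than its leading monomial. Then no reduction step increases the norm, and $\sum A_d$ converges.

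Write $(\hat Y,\hat Z)=\sum\hat S_j(q)b_j$, where each $b_j$ is a homogeneous polynomial pair of a $G'$- and a $G$-covariant. The series $F(x,\sum(\hat S_j(0)+S_j)b_j)$ in $x$ and $S$ is convergent, and $G'$-equivariant in $x$. It therefore equals $\sum F_i(q,S)b'_i$ for homogeneous generators $b'_i$ of a module of $G'$-covariants. The $F_i$ can be chosen convergent: pair the series with a vector $\xi$ of new variables, apply the observation to the polynomials $q_i$, $S_j$ and $\xi\cdot b'_i$, and keep the terms linear in $\xi$.

The relations $\sum A_i(q)b'_i=0$ with $A_i\in k\fps{z}$ are generated by finitely many polynomial ones, because everything is graded. Our equation says that $(F_i(z,S(z)))_i$ is a combination of these. This is a convergent system in the variables $z$, and we apply (P) to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $c\ge2$ and, after a polynomial change of coordinates, $\hat y\equiv x\bmod\mm^c$. We write the proof for one ideal $I=\ideal{f}$, where $f$ is a vector of generators. For several ideals one takes the union of the systems of equations below and the intersection of the groups $H_m$. Let $\hat I=\ideal{\hat g\circ\hat y}$, with $\hat g$ equivariant with values in a $G$-module $E$. The system
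\begin{equation}\label{sys}
f(\psi)=Ag,\qquad g=A'f(\psi),
\end{equation}
in which $A$ and $A'$ are matrices, has a formal solution with $\psi=\hat y^{-1}$ and $g=\hat g$. In case \ref{alg}, apply Lemma \ref{equiv}(i) and put $y=\psi^{-1}$.

In case \ref{conv} we may assume that the absolute value is non-trivial. Let $H_m\subseteq\Diff_m$ be the stabilizer of $(I+\mm^m)/\mm^m$. Then $\rho=\hat y^{-1}\circ t\circ\hat y$ is a homomorphism $G\to H$.

\emph{Step 1: a convergent family.} Let $F_\mu\in k[G]$ run through $1$ and the matrix coefficients of $k^n$ and $E$, and define
\[
\pi\colon k\fps{z}\to k[G]\fps{x},\qquad z_{\mu i}\mapsto F_\mu x_i.
\]
As $\pi$ preserves degrees, its kernel is generated by polynomials. Its image contains $k\fps{x}$. For $a\in\mm\,k\fps{x}$, the product $F_\mu a$ is the image of a series $a_\mu$ without constant term, convergent if $a$ is. Hence $t\hat y$ lies in the image, and $\rho=\pi(\hat\Phi)$ for some $\hat\Phi$ with $\hat\Phi(0)=0$. Writing $f=\hat A\,(\hat g\circ\hat y)$ and $\hat g\circ\hat y=\hat A'f$, we find
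\[
f\circ\rho=(\hat A\circ\rho)\,t\,\hat A'f.
\]
So the components of $f(\hat\Phi)$ lie in the ideal generated by $\ker\pi$ and the components of the $f_\mu$. These generators are convergent. By (A) there is a convergent $\Phi$ with the same property which agrees with $\hat\Phi$ up to order $c$. Then $\phi=\pi(\Phi)$ is convergent, lies in $H(k[G])$, and satisfies $\phi\equiv tx\bmod\mm^c$.

\emph{Step 2: a split subgroup.} In characteristic $0$ let $G'=G^0$. In positive characteristic $G^0$ is of multiplicative type by Nagata's theorem \cite[IV.3.3.6]{DG70}, and we let $G'$ be its maximal torus. Then $G'$ is normal, $G/G'$ is finite, and $G'$ becomes split over a finite Galois extension $k'/k$. In this step and the next, $t$ is the universal point of $G'$.

The ring $\PP'=k'\otimes\PP$ consists of the series over $k'$ which converge for every extension of the absolute value to $k'$. So Lemma \ref{straight}, applied to the restriction of $\phi$, gives coordinates $y'\equiv x\bmod\mm^c$ in $\PP'$ such that $\rho'=y'^{-1}\circ t\circ y'$ is a point of $H$. The ideal $J=\ideal{f\circ y'^{-1}}$ of $\PP'$ is then $G'$-stable modulo every power of $\mm$. By the Artin--Rees lemma $J/\mm J$ is a $G'$-module. Let $E'$ be its dual, lift the identity in $J/\mm J\otimes E'$ to $a\in J\otimes E'$, and put $f'=R(t^{-1}a(tx))$. This series is equivariant, has components in $\hat J$, and is congruent to $a$ modulo $\mm\hat J$. Its components lie in $\PP'$ by Lemma \ref{growth}. By faithful flatness and Nakayama's lemma, $J=\ideal{f'}$.

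\emph{Step 3: the whole group.} Lemma \ref{conj} gives $h\in H(k')$ with $h\equiv x\bmod\mm^c$ and $\rho'\circ h=h\circ\rho|_{G'}$. The map $\hat\psi=y'\circ h\circ\hat y^{-1}$ is $G'$-equivariant, and $\ideal{f'\circ\hat\psi}=\ideal{\hat g}$ in $k'\fps{x}$. Hence \eqref{sys}, with $f'$ in place of $f$, has a formal solution with $\psi=\hat\psi$ and $g=\hat g$. Applying $R$, we can make $A$ and $A'$ $G'$-equivariant. In a basis of $k'$ over $k$ this is a $G'$-equivariant system over $k$.

By Lemma \ref{equiv}(ii) there are $\psi_u$ over $k'[u]$ and a $G$-equivariant $g_u$ over $k[u]$ such that $\psi_1=\hat\psi$, $g_0$ is convergent, and $\ideal{f'\circ\psi_u}=\ideal{g_u}$. Then $\chi_u=h^{-1}\circ y'^{-1}\circ\psi_u$ satisfies
\[
\ideal{f\circ\chi_u}=\ideal{g_u}\ \text{ in }k'[u]\fps{x},\qquad\chi_u\equiv x\bmod\mm^c,\qquad\chi_1=\hat y^{-1}.
\]

\emph{Step 4: descent to $k$.} For $\sigma\in\mathrm{Gal}(k'/k)$ put $a_\sigma(u)=\chi_u\circ\sigma(\chi_u)^{-1}$. This is a cocycle with values in $H(k'[u])$, and $a_\sigma(1)=x$. Fix $m\ge c$, and let $S\subseteq H_m\cap U_m$ be the subgroup over $k'$ generated by the images of the curves $a_\sigma$. It is smooth, connected and unipotent, and its elements are congruent to $x$ modulo $\mm^c$. By the cocycle relation it descends to $k$.

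The quotient of $S$ by its maximal split subgroup is wound and remains so over $k'$ \cite[Thm.B.3.4]{CGP15}, that is, it receives no non-constant map from the affine line. So this quotient is trivial, $S$ is a successive extension of additive groups over $k$, and $H^1(k'/k,S(k'))=1$. Write $a_\sigma(0)=b^{-1}\circ\sigma(b)$ with $b\in S(k')$. The jet $\chi=b\circ\chi_0$ is defined over $k$, is congruent to $x$ modulo $\mm^c$, and satisfies $\ideal{f\circ\chi}=\ideal{g_0}$ modulo $\mm^m$.

Thus \eqref{sys}, with $g=g_0$ fixed, has a solution over $k$ modulo every $\mm^m$ with $\psi\equiv x\bmod\mm^c$. By (S) and (A) it has an exact convergent solution of this kind. With $y=\psi^{-1}$ we get $I=\ideal{g_0\circ y}$.
\end{proof}

Quasi-completeness is known to be necessary for (A) \cite{Sche82}. It is also necessary for our much more special problem.

\begin{thm}[necessity of quasi-completeness]\label{sharp}
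Let $k$ be a valued field which is not quasi-complete. Then, for some $n$, there is an $f\in k\{x\}$ such that $\ideal{f}$ is homogeneous in formal coordinates for a two-dimensional diagonal torus, but is not homogeneous in any convergent coordinates for any non-zero weight vector in $\ZZ^n$.
\end{thm}

\begin{proof}
The characteristic $p$ is positive and the absolute value is non-trivial. There are $c_1,\dots,c_r\in k$ which are linearly independent over $k^p$, but satisfy $\sum c_ia_i^p=0$ for a non-zero vector $a$ over the completion. Approximating large multiples of $a$, choose $b_d\in k^r$ with $\max_i|b_{d,i}|\ge d^d$ and $|\sum c_ib_{d,i}^p|\le1$. In variables $x_0,\dots,x_r$, the vector $\eta=\sum_{d\ge2}b_dx_0^d$ diverges, whereas
\[
f=\sum_{i=1}^rc_i(x_i-\eta_i(x_0))^p=\sum_{i=1}^rc_ix_i^p-\sum_{d\ge2}\Bigl(\sum_ic_ib_{d,i}^p\Bigr)x_0^{pd}
\]
converges. In the coordinates $x_0$ and $x_i-\eta_i$, $f$ is homogeneous for the weights $(1,0,\dots,0)$ and $(0,1,\dots,1)$. By the independence of the $c_i$, the divergent curve $Z=\{x_i=\eta_i(x_0)\}$ is the only smooth formal curve over $k$ on $f=0$. For the same reason, its tangent line is the set of zeros in $k^{r+1}$ of the initial form of $f$.

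Suppose that $\ideal{f}=\ideal{g\circ y}$ with $y$ convergent and $g$ a single series, homogeneous for weights $\omega\ne0$. The corresponding action of the infinite group $k^*$ preserves $Z$. After renumbering, $Z$ is a graph $y_i=\zeta_i(y_0)$, and $\zeta_i(\lambda^{\omega_0}y_0)=\lambda^{\omega_i}\zeta_i(y_0)$ for all $\lambda\in k^*$. If $\omega_0\ne0$, each $\zeta_i$ has at most one term.

If $\omega_0=0$, then $\zeta_i=0$ whenever $\omega_i\ne0$, so the tangent line of $Z$ has weight $0$. The initial form of $g$ is then non-zero on a coordinate axis of non-zero weight, and $g$ has non-zero weighted degree. This forces the initial form to vanish on the whole space of weight $0$, which is therefore a line. Hence $\omega_i\ne0$ and $\zeta_i=0$ for all $i\ge1$. In both cases $Z$ converges, a contradiction.
\end{proof}

\begin{rmk}\
\begin{asparaenum}
\item Homogeneous components of algebraic series need not be algebraic. For the weights $(1,-1)$, the component of degree $0$ of $((1-4x_1)(1-4x_2))^{-1/2}$ is $\sum\binom{2j}{j}^2(x_1x_2)^j$, which has a logarithmic singularity. So one cannot argue in $\CC\langle x\rangle$ by taking homogeneous components, the route considered in \cite[Rem.1]{Sch06}. Corollary \ref{log} gives the conclusion envisaged there nonetheless.
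\item Lemma \ref{straight} applies to every closed subgroup $H$, for instance to the stabilizer of any set of functions, ideals, vector fields or differential forms. We do not know whether Theorem \ref{main} holds for every Weierstrass system in place of $\PP$.
\end{asparaenum}
\end{rmk}

We turn to maximal tori. Let $\PP$ and $I_1,\dots,I_l$ be as in Theorem \ref{main}, with no assumption of homogeneity. Let $H_m$ be the common stabilizer of the ideals $(I_j+\mm^m)/\mm^m$, and let $\Aut_I$ be the group of elements of $H(k)$ with components in $\PP$. By a \emph{split torus in $\Aut_I$} we mean a group $y^{-1}\circ T\circ y$, where $T$ is a subtorus of the diagonal torus and $y\in\PP^n$ are coordinates in which all $I_j$ are $T$-homogeneous. For complex formal and algebraic hypersurfaces, conjugacy of maximal tori was deduced in \cite[Thm.2]{Sch06} from work of M\"uller \cite{Mue86}.

\begin{thm}[existence and uniqueness of maximal multihomogeneity]\label{unique}
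There is a split torus $\TT$ in $\Aut_I$ such that every split torus in $\Aut_I$ is conjugate under $\Aut_I$ to a subtorus of $\TT$. For large $m$, $\TT$ maps isomorphically onto a maximal split torus of $H_m$. In particular its dimension is the same for $\PP$, for $k\fps{x}$, and for $\PP/\mm^m$ with $m$ large.
\end{thm}

\begin{proof}
By (S) and (A), for each $m\ge2$ there is a $\beta(m)>m$ such that $H_{\beta(m)}(k)$ and $\Aut_I$ have the same image in $H_m(k)$. Any two maximal split tori of $H_m$ are conjugate under $H_m(k)$. This follows from \cite[Thm.C.2.3]{CGP15}, applied to the smooth connected group that they generate. The maps $H_{m+1}\to H_m$ have unipotent kernels and are thus injective on tori. So the dimension of these tori is non-increasing in $m$, and equals a constant $s$ for $m\ge m_0$.

Put $m_{i+1}=\beta(m_i)$. We choose maximal split tori $S_i\subseteq H_{m_{i+1}}$ such that $S_i$ and $S_{i+1}$ have the same image in $H_{m_i}$. Given $S_i$, take any maximal split torus of $H_{m_{i+2}}$. Its image in $H_{m_{i+1}}$ is conjugate to $S_i$ by an element whose jet modulo $\mm^{m_i}$ lifts to $\Aut_I$, and conjugation by the lift yields $S_{i+1}$. The images of the $S_i$ in $H_{m_i}$ are compatible and define a split torus of dimension $s$ in $H$. By Lemma \ref{conj} for the group $\Diff$, it is diagonal in suitable formal coordinates, in which the $\hat I_j$ are then homogeneous. Theorem \ref{main} provides a split torus $\TT$ of dimension $s$ in $\Aut_I$. Its image in $H_m$ is maximal for $m\ge m_0$.

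Let $S$ be any split torus in $\Aut_I$. For $m\ge\max(m_0,\beta(2))$, its image in $H_m$ is conjugate into that of $\TT$ by an element whose linear part lifts to $\Aut_I$. So we may assume that $S$ has the same linear part as a subtorus $S'\subseteq\TT$. We can then write $S=y_1^{-1}\circ T\circ y_1$ and $S'=y_2^{-1}\circ T\circ y_2$, where $y_1$ and $y_2$ have the same linear part and $I_j=\ideal{g_{1j}\circ y_1}=\ideal{g_{2j}\circ y_2}$ with $g_{1j},g_{2j}$ equivariant.

Lemma \ref{conj} gives an $h\in H(k)$, tangent to the identity, such that $\hat\psi=y_2\circ h\circ y_1^{-1}$ is equivariant. It satisfies $\ideal{g_{2j}\circ\hat\psi}=\ideal{g_{1j}}$. We express this by equations as in \eqref{sys}, with equivariant matrices, and apply Lemma \ref{equiv} with $G=G'=T$. This gives equivariant coordinates $\psi\in\PP^n$ with the same property. Then $y_2^{-1}\circ\psi\circ y_1\in\Aut_I$ conjugates $S$ to $S'$.
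\end{proof}

Finally, let $\Der_f=\{\delta\in\Der(\PP)\mid\delta(f)\in\ideal{f}\}$ be the module of logarithmic vector fields, and write $\delta_0$ for the linear part of $\delta$. For $k=\CC$, the following is the conclusion of \cite[Thm.1]{Sch06}, now for every convergent $f$, and with all data algebraic if $f$ is algebraic.

\begin{cor}[structure of logarithmic vector fields]\label{log}
Let $k$ be algebraically closed of characteristic $0$, and let $\PP$ be $k\{x\}$ or $k\langle x\rangle$. Let $0\ne f\in\mm$ with $\Der_f\subseteq\mm\Der(\PP)$, and let $\delta_1,\dots,\delta_q\in\Der_f$ have diagonal linear parts. Then there are coordinates in $\PP$, a choice of the irreducible factors $f_j$ of $f$ up to units, and minimal generators $\sigma_1,\dots,\sigma_s,\nu_1,\dots,\nu_r$ of $\Der_f$ such that
\begin{asparaenum}[1.]
\item the $\sigma_i$ are diagonal with integer eigenvalues and form a basis of $\Lie\TT$, where $\TT$ is a maximal torus for $I=\ideal{f}$;
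\item\label{nil} each $(\nu_j)_0$ is nilpotent;
\item\label{br} $[\sigma_i,\nu_j]\in\ZZ\nu_j$;
\item\label{fac} $\sigma_i(f_j)\in\ZZ f_j$;
\item\label{diag} each $(\delta_i)_0$ lies in $\Lie\TT$;
\item\label{max} if $\delta\in\Der_f$ and $\delta_0$ commutes with all $\sigma_i$, then the semisimple part of $\delta_0$ lies in $\Lie\TT$.
\end{asparaenum}
\end{cor}

\begin{proof}
Take $\TT$ from Theorem \ref{unique}, and let $L\subseteq\GL_n$ be the image of $H_m$ for large $m$. Then $L(k)$ lifts to $\Aut_I$, $\TT$ maps onto a maximal torus of $L$, and $\Lie L$ contains the linear parts of $\Der_f$. The diagonal matrices in $\Lie L$ form the Lie algebra of a torus of $L$. After conjugating $\TT$ we therefore have \ref{diag}. The connected centralizer of a maximal torus is the product of that torus and a unipotent group, which gives \ref{max}. Choose coordinates in which $\TT$ is diagonal, and let the $\sigma_i$ come from a basis of its cocharacters.

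A submodule $M$ of $\PP$ or of $\Der(\PP)$ whose completion is $\TT$-stable has homogeneous generators. In $k\{x\}$ one takes homogeneous components. In $k\langle x\rangle$ one applies Lemma \ref{equiv}(i) to the linear equations which express homogeneous generators of $\hat M$ and generators of $M$ in terms of each other. The divisible group $\TT(k)$ permutes the finitely many formal branches of $f$, so it fixes each of them. Thus the completion of each $\ideal{f_j}$ is stable, and \ref{fac} follows.

The completion of $\Der_f$ is stable too. The $\sigma_i$ are independent modulo $\mm\Der_f\subseteq\mm^2\Der(\PP)$, so they extend to a minimal system of homogeneous generators. This gives \ref{br}. A generator $\nu_j$ of non-zero degree has nilpotent linear part, since it shifts the weights on $\mm/\mm^2$. From a generator of degree $0$ we subtract the semisimple part of its linear part, which lies in $\Lie\TT$ by \ref{max}. This gives \ref{nil}.
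\end{proof}

\end{document}
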